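# Clustered Planarity and SEFE Are in NC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clustered Planarity has been known to be solvable in polynomial time since 2020, and the same has just been shown for Simultaneous Embedding with Fixed Edges (SEFE) of two graphs. The known algorithms rewrite the instance through a long sequence of dependent steps. We show that no such sequence has to be executed: Clustered Planarity is in $\mathsf{NC}^2$. It can therefore be decided in $O(\log^2 n)$ time with polynomially many processors, and also in $O(\log^2 n)$ space. The test solves linear systems over $\mathbb Z_2$ and checks that certain digraphs are acyclic. We then prove the same bound for SEFE, with no restriction on the common graph, and discuss the consequences.

## 1 Introduction

A clustered graph (c-graph) consists of a graph and a rooted tree whose leaves are the vertices of the graph. The inner nodes of the tree are the clusters. A c-graph is c-planar if it has a crossing-free drawing in which a simple closed curve encloses exactly the vertices of each cluster, these curves are disjoint, and no edge meets a curve twice. Clustered Planarity, the problem of recognizing such c-graphs, was posed by Feng, Cohen, and Eades [9]. Cortese and Patrignani [7] reduced it to the case of flat hierarchies. Fulek and Tóth [13] gave the first polynomial-time algorithm, and Bläsius, Fink, and Rutter [2] gave a quadratic one.

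The problem has long been studied together with SEFE. There we are given graphs $G_1$ and $G_2$ on the same vertex set, and we ask for planar drawings of them that coincide on the common graph $G_1\cap G_2$. Schaefer [21] reduced Clustered Planarity and several other planarity variants to SEFE. Very recently Fink, Pfretzschner, and Rutter [10] solved SEFE in cubic time.

For ordinary planarity much more is known than membership in $\mathsf P$. The problem has efficient parallel algorithms [16], and it is complete for logarithmic space [1, 20]. Dahlhaus [8] gave a parallel algorithm for c-graphs whose clusters are connected. The general algorithms [2, 10, 13], however, choose each rewriting step by inspecting the result of the previous ones. They leave open whether the two problems are inherently sequential. To our knowledge, neither problem was known to be in $\mathsf{NC}$ or in polylogarithmic space. We prove the following.

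**Theorem 1.** *Clustered Planarity is in $\mathsf{NC}^2$.*

An extension of the method gives a more general result.

**Theorem 2.** *SEFE of two arbitrary graphs is in $\mathsf{NC}^2$.*

Our starting point is a linear relaxation in the Hanani–Tutte tradition (see [21]). Relaxations of this kind accept some c-graphs that are not c-planar [12]. For maps into a graph with a fixed embedding, Fulek and Kynčl [11] showed that the error always comes from a winding cycle, which is exposed by repeatedly rewriting the instance. We detect winding in the input itself, from the set of all solutions of the relaxation: some triples of edges have equal orientations in all these solutions, and we test whether such triples close a directed cycle. This resembles the use of implication classes for comparability graphs [15].

Rewriting appears only in the correctness proof. The operations used there are simplified versions of those of Carmesin [6], Fulek and Tóth [13], and Bläsius, Fink, and Rutter [2]. For SEFE we also need a rounding lemma. Its proof follows the cut-and-glue scheme of Tutte's algorithm for graphic matroids [22], and its statement is related to the linear characterization of these matroids by Geelen and Gerards [14].

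Section 2 collects definitions and basic lemmas. Section 3 proves Theorem 1 and Section 4 comments on it. Sections 5 and 6 do the same for Theorem 2. Section 7 lists open problems.

## 2 Preliminaries

The class $\mathsf{NC}^2$ consists of the problems solved by logspace-uniform circuits of polynomial size and depth $O(\log^2 n)$. It is closed under polynomially many parallel calls and under a constant number of compositions. It contains directed reachability, and hence acyclicity testing and the computation of spanning forests and fundamental cycles. It also contains the solvability of linear systems over $\mathbb Z_2$ [18].

Graphs may have parallel edges and loops. Each edge consists of two *darts* $a$ and $\bar a$, one leaving each end. The set of darts leaving $v$ is $D(v)$. A *rotation system* $\sigma$ gives a cyclic order, the *rotation*, to each $D(v)$, and $\sigma a$ denotes the successor of $a$. It is *planar* if it is the counterclockwise order of a crossing-free drawing on the sphere.

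Let $G^u$ be obtained from $G$ by replacing the vertex $u$ with one leaf for each dart in $D(u)$. We identify these leaves with the darts. The components of $G^u$ partition $D(u)$ into *classes*, one for each block at $u$. Two classes *alternate* if darts $a,a'$ of one and $b,b'$ of the other occur in the cyclic order $a,b,a',b'$. We use three standard facts.

- **(F1)** A rotation system is planar if and only if it is planar on every block and no two classes alternate.
- **(F2)** Contracting an edge that is not a loop preserves planarity.
- **(F3)** In a planar rotation system, any three internally disjoint paths with common ends leave the two ends in opposite cyclic orders. For graphs of maximum degree three this condition is also sufficient.

For the sufficiency in (F3), contract a spanning tree of each component. A rotation system with one vertex is planar unless two loops alternate. In that case their fundamental cycles form three paths violating the condition.

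The next lemma is known (see [2]). We include a proof because we apply it to prescribed drawings of disconnected graphs.

**Lemma 1.** *Let a bipartite graph with nonempty sides $U$ and $U'$ be drawn on the sphere without crossings. There is a disk that contains $U$, avoids $U'$, and whose boundary crosses each edge exactly once.*

*Proof.* Start with small disjoint disks around the vertices of $U$. Each edge crosses the boundary of their union once. Suppose there are at least two disks, and consider the regions left after removing the disks and the drawing.

Take an arc between two disks that otherwise avoids all disks and vertices. Whenever it crosses an edge, the regions on both sides touch the disk entered by that edge. Hence some region along the arc touches two different disks. Join these disks by a thin band inside that region, and repeat. ∎

Vertices $u,\tilde u$ of degree $d$ form a *spindle* if their component consists of $u$, $\tilde u$, and $d$ disjoint connected *branches*, each attached by one dart at $u$ and one dart at $\tilde u$. A branch may be a single edge. The branches define a bijection $\psi:D(u)\to D(\tilde u)$.

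**Lemma 2.** *Let $u$ have maximum degree $d\ge4$ in $G$, and suppose it has only one class. Then $u$ belongs to a spindle, or there is a partition $D(u)=X\cup Y$ with $|X|,|Y|\ge2$ such that $X$ and $Y$ lie in disjoint connected subgraphs of $G^u$.*

*Proof.* Take a minimal subtree of $G^u$ containing $D(u)$. If it has two vertices of degree at least three, deleting an edge between them gives the partition. Otherwise it is a subdivided star with a center $\tilde u$ and $d$ legs.

If two legs are joined in $G^u-\tilde u$, take a shortest path there that joins different legs. Let $X$ consist of the leaves of these two legs. The other leaves are connected through $\tilde u$, so we again have the partition.

In the remaining case the $d$ leaves lie in different components of $G^u-\tilde u$, all adjacent to $\tilde u$. As $\deg\tilde u\le d$, the vertices $u,\tilde u$ form a spindle. ∎

A *matched graph* is a graph in which some vertices are arranged in disjoint pairs $\{u,v\}$ of *partners*, each pair with a bijection between $D(u)$ and $D(v)$. All these bijections and their inverses are denoted by $\varphi$. We require every vertex of degree at least four to have a partner. A *solution* is a planar rotation system in which $\varphi$ maps the rotation of every matched vertex to the reverse of the rotation of its partner. This is Synchronized Planarity [2] without Q-constraints.

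The requirement on degrees is harmless: an unmatched vertex can be matched with the center of a new star of the same degree.

**Lemma 3.** *From a c-graph one can compute in $\mathsf{NC}^2$ a matched graph that has a solution if and only if the c-graph is c-planar.*

*Proof.* The *skeleton* of a cluster $\mu$ has one vertex for each child of $\mu$ and, unless $\mu$ is the root, one vertex for the outside of $\mu$. It has an edge for each edge of the c-graph joining two different such parts. Match the outside vertex of $\mu$ with the vertex representing $\mu$ in the skeleton of its parent. The darts at both vertices correspond to the edges leaving $\mu$.

Bläsius and Rutter [3] proved that the c-graph is c-planar if and only if the skeletons have planar embeddings in which matched vertices have the same rotation. Mirroring the skeletons at odd depth turns equal rotations into opposite ones. The construction needs only ancestor queries in the tree. ∎

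## 3 Proof of Theorem 1

For a set $X$ of darts, let $A(X)$ be the group of integer combinations of elements of $X$ whose coefficients sum to zero. Write $A(v)=A(D(v))$. A *circulation* is an integer function $z$ on darts such that $z(\bar a)=-z(a)$ and such that $z_v=\sum_{a\in D(v)}z(a)\,a$ lies in $A(v)$ for every $v$.

A *relaxed rotation* at $v$ is an alternating bilinear form $\rho_v:A(v)\times A(v)\to\mathbb Z_4$ for which

$$\rho_v(a,b,c):=\rho_v(b-a,\,c-a)$$

is $1$ or $-1$ whenever $a,b,c$ are distinct. For $s\in A(v)$ and distinct darts $a,b$, bilinearity gives

$$\rho_v(s,b-a)=\sum_{c\ne a,b}\rho_v(a,c,b)\,s(c). \tag{1}$$

A *relaxed solution* of a matched graph is a choice of relaxed rotations satisfying:

- **(R1)** $\rho_v(\varphi s,\varphi s')=-\rho_u(s,s')$ for all partners $u,v$ and all $s,s'\in A(u)$;
- **(R2)** $\sum_v\rho_v(z_v,z'_v)=0$ for all circulations $z,z'$.

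Distinct darts $o,b_0,\dots,b_{k-1}$ at a vertex $v$, with $k\ge2$, form a *circular sequence* if in every relaxed solution the $k$ values $\rho_v(o,b_i,b_{i+1})$ are equal. Indices are taken modulo $k$, and the common value may depend on the relaxed solution.

**Proposition 1.** *A matched graph has a solution if and only if it has a relaxed solution and no circular sequence.*

Necessity is the content of the next lemma.

**Lemma 4.** *Every solution $\sigma$ gives a relaxed solution in which $\rho_v(a,b,c)=1$ exactly when $a,b,c$ occur in this cyclic order. A matched graph with a solution has no circular sequence.*

*Proof.* Cut the rotation at $v$ into a linear order. Assign to a pair $(a,b)$ the value $1$, $0$, or $-1$ according as $a<b$, $a=b$, or $a>b$. Extend bilinearly and restrict to $A(v)$. The values on triples are as stated, and they determine the form. This gives (R1).

In a planar drawing, every circulation $z$ is the difference of integer values placed on the faces. So there is a function $p$ on darts with $p(\bar a)=p(a)+z(a)$ and $p(\sigma a)=p(\bar a)$. Put $m(a)=p(a)+p(\bar a)$. For distinct $a,b\in D(v)$,

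$$m(b)-m(a)=z(a)+z(b)+2\sum_{c\text{ between }a\text{ and }b}z(c)=\rho_v(z_v,b-a). \tag{2}$$

The second equality follows from (1) and $z_v\in A(v)$. Hence

$$\sum_v\rho_v(z_v,z'_v)=\sum_a m(a)z'(a)=0,$$

because $m(\bar a)=m(a)$ and $z'(\bar a)=-z'(a)$. This proves (R2).

Finally, given a circular sequence, cut the rotation at $o$. In the resulting linear order we would have $b_0<b_1<\dots<b_{k-1}<b_0$, or the same with all inequalities reversed. Both are impossible. ∎

For sufficiency we transform the matched graph $I=I_0$ into matched graphs $I_1,\dots,I_N$, where $I_N$ has maximum degree at most three. Suppose the current maximum degree is $d\ge4$, and let $u,v$ be partners of degree $d$. If both have several classes, we apply Join. Otherwise we may assume that $u$ has one class, and by Lemma 2 we can apply Split or Open.

**Split.** Let $D(u)=X\cup Y$ be as in Lemma 2. Replace $u$ by a vertex $u_X$ carrying $X$ and a vertex $u_Y$ carrying $Y$. Join them by a new edge, with dart $n$ at $u_X$ and dart $\bar n$ at $u_Y$. Do the same at $v$ with $\varphi X$ and $\varphi Y$. Match $u_X$ with $v_X$ and $u_Y$ with $v_Y$, extending $\varphi$ to the new darts.

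**Join.** Let $X_i$ be the classes at $u$ and $Y_j$ the classes at $v$. Replace $u$ by vertices $u_i$ carrying the $X_i$, and $v$ by vertices $v_j$ carrying the $Y_j$. Add a bipartite graph $B$ with vertices $u_i^*$ and $v_j^*$. For each $a\in X_i$ with $\varphi a\in Y_j$, it has an edge with dart $a^*$ at $u_i^*$ and dart $\overline{a^*}$ at $v_j^*$. Match $u_i$ with $u_i^*$ by $a\mapsto a^*$, and $v_j$ with $v_j^*$ by $\varphi a\mapsto\overline{a^*}$.

**Open.** Let $u,\tilde u$ form a spindle. Replace these two vertices by $d$ unmatched vertices of degree two, one carrying $a$ and $\psi a$ for each $a\in D(u)$. Each branch becomes a separate component. If $v\ne\tilde u$, match $v$ with the former partner of $\tilde u$ by $\varphi\psi\varphi$. If $v=\tilde u$, we call the spindle *closed*, and we write $\pi=\varphi\psi$, a permutation of $D(u)$.

Each operation removes two vertices of degree $d$ and creates only vertices of smaller degree, so the process terminates. No dart is ever deleted.

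**Lemma 5.** *Every relaxed solution $\rho$ of $I_k$ induces a relaxed solution of $I_{k+1}$. At each vertex of degree at least three, the induced form is, up to sign, the restriction of the form at some vertex of $I_k$ along an injection of darts. That vertex, the injection, and the sign do not depend on $\rho$.*

*Proof.* Unchanged vertices keep their forms. We first observe that, if $X,Y\subseteq D(u)$ lie in disjoint connected subgraphs of $G^u$, then

$$\rho_u(s,s')=0\qquad\text{for } s\in A(X),\ s'\in A(Y). \tag{3}$$

Indeed, $s$ and $s'$ extend to circulations whose supports share only the vertex $u$, and (R2) applies.

*Split.* Fix $x\in X$ and $y\in Y$. Obtain the form at $u_X$ from $\rho_u$ by letting $n$ stand for $y$, and the form at $u_Y$ by letting $\bar n$ stand for $x$. Define the forms at $v_X,v_Y$ by (R1). They are the corresponding restrictions of $\rho_v$.

For $s\in A(u)$, let $s^X\in A(u_X)$ agree with $s$ on $X$, and let $s^Y\in A(u_Y)$ agree with $s$ on $Y$. Write $s=\alpha+\beta+\kappa(x-y)$ with $\alpha\in A(X)$, $\beta\in A(Y)$, and $\kappa\in\mathbb Z$. Then $s^X$ stands for $\alpha+\kappa(x-y)$, and $s^Y$ stands for $\beta+\kappa(x-y)$. Expanding and using (3), we obtain

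$$\rho_u(s_1,s_2)=\rho_{u_X}(s_1^X,s_2^X)+\rho_{u_Y}(s_1^Y,s_2^Y). \tag{4}$$

The same holds at $v$ by (R1). Circulations of the two graphs correspond under contraction of the new edges, so (R2) is preserved.

*Join.* Restrict $\rho_u$ to the $X_i$ and $\rho_v$ to the $Y_j$, and define the forms in $B$ by (R1). Every circulation sums to zero on each class. Thus, outside $B$, the circulations are unchanged, and by (3) so are the sums in (R2).

Two circulations of $B$ give vectors $s,s'\in A(u)$ through the correspondence $a\leftrightarrow a^*$. These vectors sum to zero on each $X_i$ and on each $\varphi Y_j$. By (3), the vertices $u_i^*$ contribute $-\rho_u(s,s')$ to (R2). The vertices $v_j^*$ contribute $-\rho_v(\varphi s,\varphi s')=\rho_u(s,s')$. The total is zero.

*Open.* Put the zero form on the new vertices. Fix a path from $u$ to $\tilde u$ in each branch. Apply (R2) to combinations of these paths. At an inner vertex of a path the two vectors are proportional, so only $u$ and $\tilde u$ contribute, and

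$$\rho_{\tilde u}(\psi s,\psi s')=-\rho_u(s,s'). \tag{5}$$

This gives (R1) for the new pair of partners, if there is one.

Two circulations in the component made from one branch extend to $I_k$ through the path of another branch. Along that path, including its ends, the two extensions are proportional and contribute nothing. Hence (R2) holds in $I_{k+1}$. ∎

**Lemma 6.** *If $I$ has no circular sequence, then at every closed spindle met by the process all cycles of $\pi$ have the same length.*

*Proof.* By (R1) and (5), $\pi$ preserves $\rho_u$ in every relaxed solution. Suppose its cycles have different lengths. Let $o$ lie on a shortest cycle, of length $\ell$, and let $b$ lie on a longer one. Then $\pi^\ell$ fixes $o$ and moves $b$. Putting $b_i=\pi^{i\ell}b$, we see that all values $\rho_u(o,b_i,b_{i+1})$ are equal.

This applies in particular to the relaxed solutions induced from $I$. Composing the injections of Lemma 5 turns these darts into a circular sequence of $I$. ∎

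The condition on cycle lengths is the known criterion for a permutation to preserve a cyclic order [4].

**Lemma 7.** *If $I_{k+1}$ has a solution, then so does $I_k$, provided that, in the case of a closed spindle, all cycles of $\pi$ have the same length.*

*Proof.* *Split.* Contract the two new edges and use (F2). The resulting rotations at $u$ and $v$ are opposite.

*Join.* Draw $B$ with its given rotations. By Lemma 1, take a disk containing the $u_i^*$ and avoiding the $v_j^*$. Read the edges of $B$ counterclockwise along its boundary. Give $v$ this cyclic order and $u$ the reverse order.

Inside the disk we see disjoint stars centered at the $u_i^*$, and outside it we see disjoint stars centered at the $v_j^*$. Hence no two classes alternate at $u$ or at $v$. Moreover, the new rotations restrict to those of the $u_i$ and the $v_j$. Planarity follows from (F1).

*Open.* Removing the new vertex from a branch leaves a drawing of that branch in a disk, with two loose ends. We can place these disks side by side in any cyclic order. So any rotation at $u$, together with its reverse under $\psi$ at $\tilde u$, is planar.

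If the spindle is not closed, give $u$ the rotation opposite to that of $v$. Both original pairs of partners are then satisfied.

If it is closed, let the cycles of $\pi$ have length $\ell$, and pick representatives $a_1,\dots,a_h$ of them in any order. Give $u$ the rotation

$$a_1,\dots,a_h,\ \pi a_1,\dots,\pi a_h,\ \dots,\ \pi^{\ell-1}a_1,\dots,\pi^{\ell-1}a_h. \tag{6}$$

It is invariant under $\pi$. Since $\psi=\varphi\pi$ reverses it, so does $\varphi$. ∎

*Proof of Proposition 1.* Lemma 4 gives necessity. Conversely, Lemma 5 provides a relaxed solution of $I_N$. At each vertex of degree three, choose the cyclic order $a,b,c$ for which $\rho_v(a,b,c)=1$. Partners get opposite rotations by (R1).

Consider three internally disjoint paths that leave one common end by darts $a,b,c$ and the other by $a',b',c'$. Applying (R2) to differences of these paths gives $\rho(a,b,c)+\rho(a',b',c')=0$. By (F3) the rotation system is planar. Lemmas 6 and 7 now carry this solution back to $I$. ∎

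*Proof of Theorem 1.* By Lemma 3 it suffices to test the condition of Proposition 1 in $\mathsf{NC}^2$.

At each vertex choose a dart $o$ and order the other darts. A relaxed rotation is specified by the values $\rho_v(a-o,b-o)=1+2x_{ab}$ for $a<b$, where $x_{ab}\in\mathbb Z_2$. Every choice of these bits is allowed, since the value on any triple is a sum of one or three odd numbers.

By bilinearity, (R1) need only be imposed on basis vectors, and (R2) on pairs of fundamental cycles. In each resulting equation modulo $4$, all unknowns have even coefficients. The equation is therefore either contradictory or a linear equation over $\mathbb Z_2$. The algorithm has three stages.

1. Build this system, and reject if it has no solution.
2. For each two ordered triples of distinct darts at a common vertex, decide whether their values are equal in all relaxed solutions. To do so, add the equation saying that the values are opposite and test solvability. If the enlarged system is unsolvable, call the triples *equivalent*.
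3. For each vertex, each dart $o$ at it, and each triple $T$ at it, form the digraph with an arc $b\to c$ whenever $(o,b,c)$ is equivalent to $T$. Accept if all these digraphs are acyclic.

The directed cycles in the last stage are exactly the circular sequences. Each stage consists of polynomially many independent $\mathsf{NC}^2$ computations. ∎

## 4 Remarks about Theorem 1

The algorithm never constructs $I_1,\dots,I_N$. This is possible because, by Lemma 5, every triple at every later stage has the value of a fixed triple of the input, up to a fixed sign.

The acyclicity test cannot be omitted. Take two vertices joined by four parallel edges $1,2,3,4$, and match them so that $\pi=(1\,2\,3)(4)$. Setting

$$\rho(4,1,2)=\rho(4,2,3)=\rho(4,3,1)=1$$

at one vertex, and using (5) at the other, gives a relaxed solution. There is no solution, and $4,1,2,3$ is a circular sequence.

The proof applies to arbitrary matched graphs, so it has consequences outside graph drawing.

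**Corollary 1.** *Whether a finite 2-dimensional simplicial complex embeds in some orientable 3-manifold can be decided in $\mathsf{NC}^2$. For simply connected complexes, the same holds for embeddability in $\mathbb R^3$.*

*Proof.* Take the disjoint union of the links of the vertices. Match the two link vertices that represent the same edge of the complex, pairing darts that come from the same triangle. By Neuwirth's theorem [19] (see [13]), the complex embeds in an orientable 3-manifold exactly when this matched graph has a solution. For simply connected complexes this is equivalent to embeddability in $\mathbb R^3$ [6, 13]. ∎

## 5 Proof of Theorem 2

Let $C=G_1\cap G_2$. Jünger and Schulz [17] proved that a SEFE exists if and only if $G_1$ and $G_2$ have planar drawings such that:

1. the edges of $C$ have the same cyclic order around each vertex in both drawings; and
2. each component of $C$ lies in the same face of every other component in both drawings.

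We express the first condition by a matched graph and the second by vectors attached to faces. We may assume that every vertex has an incident common edge, since attaching a common pendant edge to each vertex does not change the answer.

**The matched graph.** Let $I$ contain disjoint copies of $G_1$ and $G_2$, together with one gadget for each vertex $v$. The gadget has two poles, matched with the two copies of $v$. Each common edge at $v$ gives an edge between the poles. Each other edge of $G_i$ at $v$ gives a pendant edge at the $i$-th pole. By (F3), a solution of $I$ gives rotation systems of $G_1$ and of the mirror image of $G_2$ that satisfy the first condition.

A *flow* of a matched graph is a function $f$ from darts to an abelian group such that $f(\bar a)=-f(a)$, $f(\varphi a)=-f(a)$, and the values at each vertex sum to zero.

Choose a spanning forest of $C$. Let $g_1,\dots,g_r$ be darts of the remaining edges of $C$, taken in the copy of $G_1$. Let $z_1,\dots,z_r$ be their fundamental cycles, viewed as circulations with $z_k(g_k)=1$. Define the *weight* of a dart $a$ of $G_1$ as $w(a)=(z_1(a),\dots,z_r(a))$. This extends uniquely to a flow of $I$, and on $G_2$ the signs are reversed. We have $w(g_k)=e_k$, the $k$-th unit vector. Since the $z_k$ are simple cycles, we also have:

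- **(W)** At each vertex, each coordinate of $w$ takes values in $\{0,1,-1\}$ and is nonzero on at most two darts.

Every flow $f$ of $I$ vanishes on the pendant edges of the gadgets, and hence on all edges of $G_1$ and $G_2$ outside $C$. It is thus determined by a circulation of $C$, so that

$$f(a)=\sum_k w_k(a)f(g_k). \tag{7}$$

A *potential* for a solution $\sigma$ is a function $p$ from darts to $\mathbb Z^r$ with

$$\textbf{(P1) } p(\bar a)=p(a)+w(a),\qquad \textbf{(P2) } p(\varphi a)=p(\bar a),\qquad \textbf{(P3) } p(\sigma a)=p(\bar a).$$

We think of $p(a)$ as the value on the right of $a$. Given (P1) and (P2), condition (P3) holds at a matched vertex if and only if it holds at its partner.

The *trace* of an edge set under $p$ is the graph whose vertices are the values of $p$ on its darts, and which has an edge from $p(a)$ to $p(\bar a)$ for each edge $\{a,\bar a\}$ of the set.

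**Lemma 8.** *Let a graph without isolated vertices have a planar rotation system and a function $p$ satisfying (P3). If its trace is connected, then it has a drawing with these rotations in which all darts having a given region on their right have the same value.*

*Proof.* For each component, (P3) makes $p$ constant along every face. Since the trace is connected, the components can be ordered so that each one after the first shares a value with an earlier one. Insert it into a region with that value, using a face with that value as its outer face. ∎

**Lemma 9.** *If $G_1,G_2$ have a SEFE, then $I$ has a solution with a potential. Conversely, if $I$ has a solution with a potential under which the traces of $G_1$ and of $G_2$ are connected, then $G_1,G_2$ have a SEFE.*

*Proof.* Given a SEFE, assign to each point outside $C$ the winding numbers of $z_1,\dots,z_r$ around it. Take the rotations of $G_1$ and of the mirror image of $G_2$, and let $p(a)$ be the value on the right of $a$ in these drawings. Extend the rotations and $p$ to the gadgets through $\varphi$, (P1), and (P2). This gives a solution and a potential.

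Conversely, draw $G_1$ and $G_2$ by Lemma 8, and mirror the drawing of $G_2$. The first condition of Jünger and Schulz holds. By (P1) and (P2) in the gadgets, each side of each common edge has the same value in both drawings.

Let $z=\sum_k c_kz_k$ be an oriented simple cycle of $C$. In either drawing, the function $\sum_k c_kp_k$ on regions increases by one when we cross $z$ from right to left, and it does not change across any other edge. So the side of $z$ containing a vertex outside $z$ can be read from the value next to a common edge at that vertex. This side is the same in both drawings. Any two faces of a connected plane graph are separated by a cycle, so the second condition holds as well. ∎

**The relaxation.** A *relaxed potential* for a relaxed solution $\rho$ is a function $m$ from darts to $\mathbb Z_4^r$ satisfying:

- **(R3)** $m(a)\equiv w(a)\pmod 2$, $\;m(\bar a)=m(a)$, $\;m(\varphi a)=m(a)$, and $m(b)-m(a)=\rho_v(w_v,b-a)$ for all $a,b\in D(v)$.

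Here $w_v=\sum_{a\in D(v)}w(a)\,a$, and the form is applied to each coordinate separately. Given (R1), the last equation holds at a matched vertex if and only if it holds at its partner.

**Proposition 2.** *The graphs $G_1,G_2$ have a SEFE if and only if (R1)–(R3) are solvable and $I$ has no circular sequence.*

Circular sequences are defined as before, using only (R1) and (R2). Necessity follows from Lemmas 4 and 9: by (2), the function $m(a)=p(a)+p(\bar a)$ satisfies (R3).

For sufficiency, fix $\rho$ and $m$ satisfying (R1)–(R3). Let $I_0,\dots,I_N$ be the sequence of Section 3, with the induced relaxed solutions.

**Lemma 10.** *The functions $w$ and $m$ extend to all darts of $I_N$ so that, in every $I_k$, the function $w$ is a flow satisfying (W), and $m$ satisfies (R3). At every spindle that is opened, $w(\psi a)=-w(a)$ and $m(\psi a)=m(a)$.*

*Proof.* *Split.* Put

$$w(n)=-\sum_{a\in X}w(a),\qquad m(n)=m(x)+\rho_{u_X}(w_{u_X},n-x).$$

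Extend to $\bar n$ and to the new darts at $v_X,v_Y$ as required by the definition of a flow and by (R3). Property (W) is preserved.

By (1), $\rho(s,b-a)\equiv s(a)+s(b)\pmod2$, so $m(n)\equiv w(n)\pmod 2$. Now apply (4) with $s_1=w_u$. Taking $s_2=b-a$, with both darts in $X$ or both in $Y$, gives the required equations between old darts. Taking $s_2=y-x$ gives

$$m(y)-m(n)=\rho_{u_Y}(w_{u_Y},y-\bar n).$$

So (R3) holds at $u_X$ and $u_Y$, and hence at their partners.

*Join.* Put $w(a^*)=-w(a)$ and $m(a^*)=m(a)$. The weights of each class sum to zero. By (3), the equations at $u$ and $v$ restrict to the $u_i$ and the $v_j$. They then hold at the partners of these vertices.

*Open.* Since $w$ is a flow, $w(\psi a)=-w(a)$. Take a cycle $z$ that runs from $u$ to $\tilde u$ through the branch of $a$ and returns through another branch. Summing (R3) along its first part gives

$$m(\psi a)-m(a)=\sum_x\rho_x(w_x,z_x),$$

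where $x$ ranges over the inner vertices of the branch of $a$.

Extend the restriction of $w$ to this branch to a vector-valued circulation, by sending $w(a)$ along the return path of $z$. Apply (R2) to this circulation and $z$. They are proportional at $u$, at $\tilde u$, and along the return path. Hence the displayed sum is zero. The remaining requirements follow immediately. ∎

Define $t(a)=(m(a)-w(a))/2\in\mathbb Z_2^r$. This function satisfies (P1) and (P2) modulo $2$ in every $I_k$. By (1) and (R3), any two distinct darts $a,b$ at a vertex $v$ of any $I_k$ satisfy

$$t(b)=t(\bar a)+\sum_{c\,:\,\rho_v(a,c,b)=1}w(c)\pmod 2. \tag{8}$$

**Lemma 11.** *For every dart $a$ of $I_N$ and all $i\ne j$, the following hold modulo $4$:*

$$w_i(a)\big(m_i(a)-m_i(g_i)\big)=0, \tag{9}$$

$$w_i(a)\big(m_j(a)-m_j(g_i)\big)+w_j(a)\big(m_i(a)-m_i(g_j)\big)=0. \tag{10}$$

*Proof.* By (R3), at every vertex $v$ of every $I_k$,

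$$\sum_{a\in D(v)}m_i(a)w_j(a)=\rho_v\big((w_i)_v,(w_j)_v\big).$$

This also holds for $i=j$. Since $\rho_v$ is alternating, the functions $m_iw_i$ and $m_iw_j+m_jw_i$ are flows of every $I_k$.

On $I_0$ these flows satisfy (7). A flow of $I_{k+1}$ is determined by its values on the darts of $I_k$, and both sides of (7) are flows. Hence they satisfy (7) on all darts. Substituting $w(g_k)=e_k$ gives (9) and (10). ∎

**Rounding.** We now replace $t$ by an integer function. Call a set $P$ of darts *$t$-linked* if all differences of values of $t$ on $P$ lie, modulo $2$, in the span of the weights of the edges having both darts in $P$. The same definition applies to an integer function $\tau$. Call $\tau$ *independent* if its distinct values remain distinct and are affinely independent modulo $2$.

Suppose that $\tau$ is independent and satisfies (P1), and that $P$ is $\tau$-linked. Then:

> **(L)** Any two values of $\tau$ on $P$ are equal or are joined by a path in the trace of the edges having both darts in $P$.

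Indeed, their sum is a sum of terms $\tau(c)+\tau(\bar c)$ over some of these edges. By independence, if the two values are distinct, they are exactly the vertices of odd degree in the trace of the edges used.

**Lemma 12.** *Consider any finite set of edges with weights $w(a)=-w(\bar a)\in\{0,1,-1\}^r$, including darts $g_k$ of weight $e_k$ for $k=1,\dots,r$. Let $m(a)=m(\bar a)\in\mathbb Z_4^r$ be congruent to $w(a)$ modulo $2$ and satisfy (9) and (10). Put $t=(m-w)/2$. Then there is an independent function $\tau$ into $\mathbb Z^r$ that satisfies (P1) and for which every $t$-linked set is $\tau$-linked.*

*Proof.* We use induction on the number of edges. We first describe the structure associated with one coordinate $i$.

Adding a constant to $t$ changes neither the hypotheses nor the conclusion. So assume $t(g_i)=0$, that is, $m(g_i)=e_i$. Call a dart $a$ *left* if $t_i(a)=0$ and *right* otherwise. An edge with $w_i\ne0$ is a *cut edge*. By (9), its dart with $w_i=1$ is left and its other dart is right. Every other edge has both darts on the same side, and we call it a left or right edge accordingly.

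Let $J_L$ and $J_R$ be the sets of indices $j\ne i$ for which $g_j$ is left and right, respectively. Thus $m_i(g_j)=0$ for $j\in J_L$, and $m_i(g_j)=2$ for $j\in J_R$. Equation (10) gives two properties.

- **(a)** The weight of a left edge is supported in $J_L$, and that of a right edge in $J_R$. Indeed, if $w_i(a)=0$ and $w_j(a)=\pm1$, then $m_i(a)=m_i(g_j)$.
- **(b)** If $a$ is the left dart of a cut edge, then $t(a)$ vanishes on $J_R$ and $t(\bar a)$ vanishes on $J_L$. Indeed, $m_j(a)=w_j(a)$ for $j\in J_R$, and $m_j(a)=-w_j(a)$ for $j\in J_L$.

*Case 1: for every $i$, there are no left edges or there are no right edges.* For each $i$, let $\tau_i$ be $0$ on the left darts and $1$ on the right darts. Then $\tau$ satisfies (P1), and it agrees with $t$ modulo $2$ up to a constant. So linked sets are preserved.

For each $i$, let $Z_i$ be the set of darts on a side containing only darts of cut edges. By (b), $t$ is constant on $Z_i$. Hence $Z_i$ is exactly the set of darts with one particular value of $\tau$. These sets are distinct, and therefore disjoint, because $Z_i$ contains a dart of the edge of $g_i$ and no other $Z_j$ does.

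After replacing some coordinates $\tau_i$ by $1-\tau_i$, every value is thus $0$ or a unit vector. So $\tau$ is independent.

*Case 2: for some $i$, there are both left and right edges.* Form the *left instance* by deleting the right edges and the coordinates in $J_R$. Form the *right instance* symmetrically. Both satisfy the hypotheses and have fewer edges. Let $\tau^L$ and $\tau^R$ be given by induction.

In the left instance, all right darts have the same value of $t$, by (b). By (L) they have the same value of $\tau^L$, which we translate to $e_i$. The left darts also form a linked set, since the weights of the left edges span all coordinates in $J_L$. By (L), $\tau^L_i$ is constant on them. It is $0$ at $g_i$, and hence on all left darts.

Symmetrically, we may assume that $\tau^R$ is $0$ on the left darts of the cut edges, and that $\tau^R_i=1$ on all right darts.

Define $\tau$ as $\tau^L$ on left darts and as $\tau^R$ on right darts, filling the missing coordinates with zeros. By (a), condition (P1) holds for left and right edges. For the left dart $a$ of a cut edge,

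$$\tau(a)=-w(a)|_{J_L},\qquad \tau(\bar a)=w(a)|_{J_R\cup\{i\}},$$

so (P1) holds there too.

The left values are supported in $J_L$, while the right values are $e_i$ plus vectors supported in $J_R$. An affine dependency modulo $2$ must involve an even number of right values, and so it splits into one dependency on each side. Therefore $\tau$ is independent.

It remains to consider a $t$-linked set $P$. Let $S$ be the set of edges with both darts in $P$, and let $U$ be the span of their weights modulo $2$. If $S$ has no cut edge, then $P$ lies on one side. It is linked in the corresponding smaller instance, and the claim follows by induction.

Otherwise, fix the left dart $b$ of a cut edge in $S$. The part of $P$ that belongs to the left instance is linked there. So, for every left dart $a\in P$, the difference $\tau(a)-\tau(b)$ is, modulo $2$, a sum of weights of left edges of $S$ and of truncated weights of cut edges of $S$. The number of cut edges in this sum is even, because the $i$-th coordinate is zero.

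Pair up these cut edges. For two of them, with left darts $c$ and $c'$, property (b) shows that their truncated weights add up to $t(c)+t(c')$. This vector lies in $U$, because $P$ is $t$-linked. Thus $\tau(a)-\tau(b)\in U$.

In the same way, $\tau(a)-\tau(\bar b)\in U$ for every right dart $a\in P$. Finally, $\tau(\bar b)-\tau(b)=w(b)\in U$. Hence $P$ is $\tau$-linked. ∎

By Lemmas 10 and 11, we may apply Lemma 12 to the edges of $I_N$. Together with (L), it gives a function $\tau$ with three properties.

1. If $t(a)=t(b)$, then $\tau(a)=\tau(b)$. For $b\ne\bar a$, use the linked set $\{a,b\}$. For $b=\bar a$, the weight is even and hence zero. In particular, (P2) holds in every $I_k$, and $\tau(\psi a)=\tau(\bar a)$ at every opened spindle.
2. The edges at any vertex of any $I_k$ have a connected trace, since their darts form a linked set by (8).
3. The traces of $G_1$ and $G_2$ are connected. The weights of either graph span $\mathbb Z_2^r$, so its darts form a linked set.

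**Lemma 13.** *If $I$ has no circular sequence, then every $I_k$ has a solution for which $\tau$ is a potential.*

*Proof.* Only (P3) remains to be arranged. For $I_N$, take the solution constructed in the proof of Proposition 1. At vertices of degree two or three, (8) gives $t(\sigma a)=t(\bar a)$. At a leaf the weight is zero. So (P3) holds by Property 1.

We now go backwards as in Lemma 7, making its free choices with the help of $\tau$.

*Split.* Contracting an edge preserves (P3).

*Join.* The trace of $B$ coincides with that of the edges at $u$, so it is connected. Draw $B$ by Lemma 8 before applying Lemma 1. Two edges that are consecutive along the boundary of the disk face a common region, and this region has a single value. This gives (P3) at $v$, and hence at $u$.

*Open.* If the spindle is not closed, (P3) passes from $v$ to $u$ through $\varphi$, and from $u$ to $\tilde u$ through $\psi$.

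Suppose it is closed. By Lemma 6, the cycles of $\pi$ have a common length $\ell$. We have $w(\pi a)=w(a)$, and $\tau(\pi a)=\tau(a)$ by Property 1. Let $a_1,\dots,a_h$ represent the cycles, and consider the digraph with arcs $\tau(a_j)\to\tau(\bar a_j)$. Its underlying graph is connected by Property 2. Moreover,

$$\ell\sum_j w(a_j)=\sum_{a\in D(u)}w(a)=0,$$

and so $\sum_j\big(\tau(\bar a_j)-\tau(a_j)\big)=0$.

The distinct values of $\tau$ are affinely independent modulo $2$, and therefore also over $\mathbb Q$. Consequently every vertex of the digraph has equal indegree and outdegree. Number the $a_j$ along a directed Euler tour. The rotation (6) then satisfies (P3) at $u$, and hence at $\tilde u$. ∎

Lemma 13 for $k=0$, Property 3, and Lemma 9 prove Proposition 2.

*Proof of Theorem 2.* The matched graph and its weights can be constructed in $\mathsf{NC}^2$. Substituting $m=w+2t$ turns (R3) into polynomially many equations modulo $4$ in which all unknown bits have even coefficients. As in Section 3, (R1)–(R3) therefore form a linear system over $\mathbb Z_2$. We test its solvability, and we test for circular sequences as in the proof of Theorem 1. Proposition 2 gives correctness. ∎

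## 6 Remarks about Theorem 2

No connectivity is assumed for $G_1$, $G_2$, or their common graph. The relative positions of the common components are handled by (R3), at the cost of one more linear system. Like the rewriting operations, the rounding is needed only in the proof.

Every problem in $\mathsf{NC}^2$ can be solved in $O(\log^2n)$ space [5]. This gives the following consequence.

**Corollary 2.** *Clustered Planarity and SEFE can be decided in deterministic space $O(\log^2 n)$. Neither problem is $\mathsf P$-complete under logspace reductions unless $\mathsf P=\mathsf{NC}^2$.*

Both problems contain planarity testing, which is hard for logarithmic space [1]. Their deterministic space complexity is thus confined between the class $\mathsf L$ and $O(\log^2 n)$ space.

## 7 Conclusions and Open Problems

Clustered Planarity and SEFE can be decided by linear algebra over $\mathbb Z_2$ followed by acyclicity tests, and hence in polylogarithmic parallel time and space. Our theorems concern the decision problems only. The proofs build a drawing sequentially, and we do not obtain a parallel algorithm that outputs one.

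The following questions remain open.

- Can a c-planar drawing, or a SEFE, be constructed in $\mathsf{NC}$?
- Are the two problems in $\mathsf L$, as planarity is?
- Cortese and Patrignani [7] point to the question of whether SEFE reduces to Clustered Planarity. Both problems are now in $\mathsf P$, so the meaningful version asks for a logspace reduction. Does one exist?
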